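\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,a4wide,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}

\title[Uniqueness threshold in nonlinear peridynamics]{The sharp uniqueness threshold for forced nonlinear peridynamics with singular kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For $p>2$ and $s\in(0,1)$ we determine the regularity needed for uniqueness in the periodic Cauchy problem for the peridynamic system
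\[
\partial_t^2u+\int_{|x-y|<\delta}\frac{|u(x)-u(y)|^{p-2}(u(x)-u(y))}{|x-y|^{n+sp}}\,dy=b,
\]
where $u$ has at least three components. If $sp>p-2$, one smooth force can drive two different $C^\infty$-solutions out of the state of rest. If $sp\le p-2$, uniqueness holds in the H\"older class $C^{0,\gamma}$ if and only if $\gamma\ge\frac{sp}{p-2}$.

In particular, uniqueness of finite energy solutions fails for every $p>2$ and every $s$. The construction of smooth solutions also applies to the $p$-Laplace wave system.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}
Let $p>2$, $s\in(0,1)$, $\delta\in(0,\infty]$ and $\T^n=(\R/2\pi\Z)^n$, $n\geq1$. We ask whether a solution $u:[0,T]\times\T^n\to\R^N$ of
\begin{equation}\label{eq:pde}
\partial_t^2u+\cA u=b,\qquad
\cA u(x):=\int_{\{h\in\R^n:\,|h|<\delta\}}\frac{|d_hu(x)|^{p-2}\,d_hu(x)}{|h|^{n+sp}}\,dh,
\end{equation}
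is determined by the force $b$ and the data $u(0)$, $\partial_tu(0)$. Here $d_hu(x):=u(x)-u(x+h)$. Integrals in $h$ are principal values, that is, the integrand is replaced by its even part. For $N=n$, \eqref{eq:pde} is a model in Silling's peridynamics \cite{Si00}, with displacement $u$ and horizon $\delta$. For $\delta=\infty$ the operator $\cA$ is the fractional $p$-Laplacian. Given $b\in L^1(0,T;L^2)$, a \emph{weak solution} is a distributional solution $u\in L^\infty(0,T;W^{s,p})$ such that $\partial_tu$ is weakly continuous with values in $L^2$.

Global weak solutions for singular interactions of this kind were constructed by Emmrich and Puhst \cite{EP15} on bounded domains with a force, and by Coclite, Dipierro, Maddalena and Valdinoci \cite{CDMV} on the whole space without force. Uniqueness is known when the pairwise force has an integrable Lipschitz constant \cite{EP13}, which excludes \eqref{eq:pde}. For singular interactions, the uniqueness theorem of \cite{CDMV} requires $p=2$ and leaves the case $p>2$ open. See \cite{EPsurvey} for background and \cite{CDMOV} for the periodic problem with $p=2$.

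We settle the case $p>2$ for the forced periodic problem with $N\ge3$, which includes the physical case $n=N=3$. The answer depends on the sign of
\[
\sigma:=sp-p+2<2 .
\]

\begin{theorem}\label{th:smooth}
Let $sp>p-2$ and $N\ge3$. There exist $T>0$ and
\[
b,\ u^+,\ u^-\in C^\infty((-\infty,T]\times\T^n,\R^N),
\]
all vanishing for $t\le0$, such that $u^+$ and $u^-$ both solve \eqref{eq:pde}, and $u^+(t)\ne u^-(t)$ along a sequence $t\downarrow0$.
\end{theorem}

In the remaining range uniqueness holds for smooth solutions, and we can say exactly how much smoothness it takes.

\begin{theorem}\label{th:holder}
Let $sp\le p-2$ and set $\gamma_*:=\frac{sp}{p-2}\in(s,1]$.
\begin{enumerate}[\upshape(a)]
\item For any $N\ge1$, two weak solutions in $L^\infty(0,T;C^{0,\gamma_*})$ with the same force and the same data coincide.
\item If $N\ge3$, there exist $T>0$, a force $b$ and two solutions $u^\pm$ of \eqref{eq:pde} with zero data such that
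\[
b\in C([0,T];C^{0,\gamma}),\qquad u^\pm\in C^2([0,T];C^{0,\gamma})\qquad\text{for all }\gamma\in(0,\gamma_*),
\]
and $u^+(t)\ne u^-(t)$ along a sequence $t\downarrow0$.
\end{enumerate}
\end{theorem}

The energy balance does not select among these solutions. To state this, let $\mathcal V(u):=\frac1{2p}\int_{\T^n}\int_{|h|<\delta}|d_hu|^p|h|^{-n-sp}\,dh\,dx$.

\begin{corollary}\label{co:energy}
For all $p>2$, $s\in(0,1)$ and $N\ge3$ there is a continuous force for which \eqref{eq:pde} has two different weak solutions with zero data, both satisfying
\[
\tfrac12\|\partial_tu(t)\|_{L^2}^2+\mathcal V(u(t))=\int_0^t\int_{\T^n}b\cdot\partial_tu\qquad\text{for all }t\in[0,T].
\]
\end{corollary}

The proof of Theorem~\ref{th:smooth} also covers the local equation, which formally corresponds to $s=1$.

\begin{corollary}\label{co:local}
For $p>2$ and $N\geq3$ the conclusion of Theorem~\ref{th:smooth} holds for the system $\partial_t^2u-\operatorname{div}(|\nabla u|^{p-2}\nabla u)=b$.
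\end{corollary}

Our counterexamples use periodicity, three components and a nonzero force. We do not decide uniqueness of weak solutions for $b=0$, for $N\le2$, or on the domains considered in \cite{EP15,CDMV}.

The solutions have the form $u^\pm=(v,\pm w,0,\dots,0)$. The map $v$ parametrizes a small, almost round loop in the plane, whose radius we control through the force. The transverse displacement $w$ is not forced. On each dyadic time interval we first deform the loop slightly, so that a high Fourier mode of $w$ excites a lower one. We then let the radius oscillate, which amplifies the lower mode by parametric resonance and hardly affects the higher ones. In this way $w$ enters from infinite frequency at $t=0$.

Several ingredients have precedents. Parametric resonance as a source of hyperbolic counterexamples goes back to Colombini, De Giorgi and Spagnolo \cite{CDS}, and the passage through a sequence of modes to Pli\'s \cite{Plis}. The closest result known to us is that of Colombini, Jannelli and Spagnolo \cite{CJS}, who found non-uniqueness for a linear weakly hyperbolic equation with smooth coefficients. Their equation contains a potential that is chosen to fit the solution. No such term is available in \eqref{eq:pde}. We therefore build an approximate solution that is accurate enough to be corrected by energy estimates, in the spirit of Grenier \cite{Grenier}. A force is used to sustain an unstable background also in the work of Vishik \cite{Vishik} and of Albritton, Bru\'e and Colombo \cite{ABC} on fluids, where it is singular at $t=0$. Finally, we use that the fractional $p$-Laplacian linearizes at nondegenerate maps to an operator of order $\sigma$, and we treat the linearization as a perturbation of a convolution operator on the torus. Both devices appear in the elliptic theory of Fall, Mengesha, Schikorra and Yeepo \cite{FMSY}.

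Section~\ref{s:circle} reduces the problem to the circle, and Section~\ref{s:approx} contains the approximate solution. It is corrected in Section~\ref{s:smooth} for $\sigma>0$ and in Section~\ref{s:holder} for $\sigma\le0$. The results above are proved in Sections~\ref{s:proofs} and~\ref{s:local}. Constants may depend on $n,p,s,\delta$ and on the number of derivatives taken.

\section{The circle and convolution-type operators}\label{s:circle}
If $u$ depends only on the first space variable, from now on called $x\in\T$, then integration in the other variables gives
\[
\cA u=\int_\R|d_hu|^{p-2}d_hu\ \kappa(h)\,dh,\qquad\kappa(h)=\kappa_0(|h|)\,|h|^{-1-sp}.
\]
Here $\kappa_0(r)$ is the integral of $(1+|z|^2)^{-\frac{n+sp}2}$ over $\{z\in\R^{n-1}:r^2(1+|z|^2)<\delta^2\}$, and $\kappa_0=1_{[0,\delta)}$ if $n=1$. We only use that $\kappa_0$ is bounded, nonnegative, nonincreasing, and positive near $0$.

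Let $v$ be complex valued, $w$ real valued, and $u^\pm:=(\operatorname{Re}v,\operatorname{Im}v,\pm w,0,\dots,0)$. The first two components of $\partial_t^2u^\pm+\cA u^\pm$ do not depend on the sign. Hence $u^+$ and $u^-$ solve \eqref{eq:pde} with the same force as soon as
\begin{equation}\label{eq:w}
\partial_t^2w+\cF(w)=0,\qquad\cF(w):=\int_\R\big(|d_hv|^2+|d_hw|^2\big)^{\frac{p-2}2}d_hw\ \kappa\,dh .
\end{equation}
We split $\cF=\cL+\cN$, where $\cL w:=\int_\R|d_hv|^{p-2}d_hw\,\kappa\,dh$. The substitution $(x,h)\mapsto(x+h,-h)$ shows that $\cF(w)$ and $\cL w$ have mean zero.

We will take
\begin{equation}\label{eq:v}
v(t,x)=a(t)\,(1+g(t,x))\,e^{\imath Q(t)x},\qquad\alpha:=a^{p-2},
\end{equation}
where $a\ge0$, $Q(t)$ is a positive integer, $g$ is real with $|g|\le\frac12$, and $g(t,\cdot)=0$ whenever $Q(t)\ne1$. Put $\ell(h):=2\sin(h/2)$ and
\[
D_hf(x):=\frac{d_hf(x)}{\ell(h)}=-\frac h{\ell(h)}\int_0^1f'(x+\tau h)\,d\tau .
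\]
As a function on $\T\times[-\pi,\pi]$ it satisfies $\|D_hf\|_{C^m}\lesssim\|f\|_{C^{m+1}}$. We have
\[
|d_hv|^2=a^2\,\ell(Qh)^2\,q,\qquad q:=(1+g(x))(1+g(x+h))+(D_hg)^2\ge\tfrac14,
\]
and $q$ is $2\pi$-periodic in $h$. Let $\cL_0$ be the operator obtained from $\cL$ by freezing $q=1$. It is the Fourier multiplier with symbol
\[
\Lambda_j(t):=\alpha(t)\lambda_{Q(t)}(j),\qquad\lambda_Q(j):=\int_\R|\ell(Qh)|^{p-2}(1-\cos jh)\,\kappa(h)\,dh .
\]
For $Q=1$ we also work with the periodized kernel $\mu(h):=|\ell(h)|^{p-2}\sum_{i\in\Z}\kappa(h+2\pi i)$. It satisfies $\mu\lesssim|h|^{-1-\sigma}$ on $[-\pi,\pi]$, and $\mu\gtrsim|h|^{-1-\sigma}$ near $0$. For a function $E$ on $\T\times[-\pi,\pi]$ set
\[
L_Ef(x):=\int_{-\pi}^\pi E(x,h)\,d_hf(x)\,\mu(h)\,dh .
\]
Thus $L_1$ has symbol $\lambda_1$. If $E$ is \emph{symmetric}, meaning $E(x+h,-h)=E(x,h)$, then
\begin{equation}\label{eq:form}
\langle L_Ef_1,f_2\rangle_{L^2}=\frac12\int_\T\int_{-\pi}^\pi E\,d_hf_1\,d_hf_2\ \mu\,dh\,dx .
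\end{equation}

\begin{lemma}\label{la:LE}
We have $\|L_Ef\|_{C^m}\lesssim\|E\|_{C^{m+1}}\|f\|_{C^{m+2}}$. If $\sigma>0$, then $\lambda_1(j)\approx|j|^\sigma$ and
\[
\|L_Ef\|_{L^2}\lesssim\|E\|_{C^1}\|f\|_{H^{1+\sigma/2}} .
\]
\end{lemma}
\begin{proof}
Since $\sigma<2$, the integral $\int_{-\pi}^\pi h^2\mu\,dh$ is finite. Hence $\|L_1f\|_\infty\lesssim\|f\|_{C^2}$, and
\[
\|L_Ef-E(\cdot,0)L_1f\|\lesssim\|E\|_{C^1}\|f'\|
\]
both in $L^2$ and in $L^\infty$. Leibniz' rule gives the first claim. For $\sigma>0$ the bounds on $\mu$ give $\lambda_1(j)\approx|j|^\sigma$, and it remains to note that $\max\{1,\sigma\}\le1+\sigma/2$.
\end{proof}

The frequencies in our construction are
\[
j_k:=2^{k^2},\qquad Q_k:=\begin{cases}1&\text{if }\sigma>0,\\ k\,j_k&\text{if }\sigma\le0.\end{cases}
\]

\begin{lemma}\label{la:symbol}
As $k\to\infty$,
\begin{equation}\label{eq:gap}
\inf_{j\ge j_{k+1}}\frac{\lambda_{Q_k}(j)}{\lambda_{Q_k}(j_k)}\to\infty .
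\end{equation}
If $\sigma\le0$, then $k^{-2}Q_k^{sp}\lesssim\lambda_{Q_k}(j_k)\lesssim Q_k^{sp}$ for large $k$, and
\begin{equation}\label{eq:diff}
|\lambda_Q(j+1)-\lambda_Q(j)|\le\frac{CQ^C}{1+|j|}\qquad\text{for all }Q\ge1,\ j\in\Z .
\end{equation}
\end{lemma}
\begin{proof}
For $\sigma>0$, \eqref{eq:gap} follows from Lemma~\ref{la:LE}. Let $\sigma\le0$. By scaling,
\[
Q^{-sp}\lambda_Q(j)=\int_\R|\ell(h)|^{p-2}\big(1-\cos(jh/Q)\big)\,\kappa_0(|h|/Q)\,\frac{dh}{|h|^{1+sp}} .
\]
Take $Q=Q_k$. For $j=j_k$ we have $j/Q=1/k$, and the integral tends to zero by dominated convergence. For large $k$, its part over $[1,2]$ is $\gtrsim k^{-2}$ if $j=j_k$, and $\gtrsim1$ if $j\ge4Q_k$. Since $j_{k+1}\ge4Q_k$, this proves everything except \eqref{eq:diff}. For that, write
\[
\lambda_Q(j+1)-\lambda_Q(j)=2\int_0^\infty\sin\big((j+\tfrac12)h\big)\,\phi(h)\,dh,\qquad\phi(h):=\ell(h)|\ell(Qh)|^{p-2}\kappa(h).
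\]
After an integration by parts it suffices to bound the supremum and the total variation of $\phi$ by $CQ^C$. On $(0,1/Q]$, $\phi$ is the product of the monotone functions $\ell(h)/h$, $(\ell(Qh)/h)^{p-2}$, $h^{-\sigma}$ and $\kappa_0$, each at most $CQ^{p-2}$. On $[1/Q,\infty)$, $\kappa$ is monotone and $\lesssim h^{-1-sp}$, while $\ell(h)|\ell(Qh)|^{p-2}$ is bounded and has variation $\lesssim Q$ on each unit interval.
\end{proof}

The next lemma provides the coupling between two modes.

\begin{lemma}\label{la:transfer}
Let $1\le j<j'$ be integers. There is $M\in\{j'-j,\,j'+j\}$ such that, for $E(x,h)=\cos Mx+\cos M(x+h)$,
\[
L_E(\cos j'x)=c\,\cos jx+c'\cos(j'+M)x,\qquad c\gtrsim(j')^{\sigma-2},\quad|c'|\lesssim(j')^2 .
\]
\end{lemma}
\begin{proof}
If $E=\phi(x)+\phi(x+h)$, then
\begin{equation}\label{eq:product}
L_Ef=\phi\,L_1f+L_1(\phi f)-f\,L_1\phi .
\end{equation}
So the formula holds for both choices of $M$, with
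\[
2c=\lambda_1(j')+\lambda_1(j)-\lambda_1(M),\qquad2c'=\lambda_1(j')+\lambda_1(j'+M)-\lambda_1(M).
\]
The bound on $c'$ follows from $\lambda_1(i)\lesssim i^2$. The two possible values of $c$ add up to
\[
\int_{-\pi}^\pi(1-\cos j'h)(1-\cos jh)\,\mu\,dh .
\]
Restricting to $|h|\le c_0/j'$ with a small constant $c_0$, we see that this is $\gtrsim(j')^{\sigma-2}$.
\end{proof}

\section{Approximate solutions}\label{s:approx}
We fix
\[
\theta:=\min\{1,p-2\},\qquad\eps:=\theta/24,\qquad\text{an integer }B\ge1/\eps,
\]
and we write $[y]:=|y|+|y'|$ for functions of time.

\subsection{Amplification via parametric resonance}
The following elementary fact is proved in Appendix~\ref{s:hill}.

\begin{lemma}\label{la:hill}
There is a smooth positive $1$-periodic function $P$, constant near $0$, with $\int_0^1|P'|/P=4\log2$ and the following properties.
\begin{enumerate}[\upshape(i)]
\item The equation $Y''+PY=0$ has a real solution $Y\not\equiv0$ with $Y(\tau+1)=-2^{\beta_0}Y(\tau)$ for some $\beta_0\ge1-\eps$.
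\item There are $\nu_0,C\geq1$ such that, for $\nu\ge\nu_0$, every solution of $y''+\nu^2Py=0$ satisfies $[y](\tau)\le C\nu\,2^{\eps\tau}[y](0)$ for $\tau\ge0$.
\end{enumerate}
\end{lemma}

The energy inequality allows growth by a factor $2$ per period. The point of (i) is that this rate is almost attained.

We work on $(0,T_0]$, where $T_0=2^{-k_0}$ and $k_0$ is large. This interval is the union of $I_k:=[2^{-k},2^{1-k}]$, $k>k_0$. Note that $k$ decreases as time advances. Divide $I_k$ from left to right into six intervals $I_k^1,\dots,I_k^6$ of equal length. The coupling will take place in $I_k^2$ and the amplification in $I_k^5=:[t_k,t_k']$.

Let $Q=1$ on the first half of $I_k$ and $Q=Q_k$ on the second half. With $\omega_k:=B^k/|I_k^5|$ we set
\begin{equation}\label{eq:pump}
\alpha(t):=\frac{\omega_k^2}{\lambda_{Q_k}(j_k)}\,P\big(\omega_k(t-t_k)\big)\qquad\text{on }I_k^5 .
\end{equation}
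Near both ends of $I_k^5$ this equals the same constant $\alpha_k$. Let $\alpha:=\alpha_k$ on $I_k^2$. For the remaining intervals fix a smooth nondecreasing $\chi$, with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$, all of whose positive powers are smooth. Every transition below is made with a rescaled copy of $\chi$ or of its reflection.
\begin{itemize}
\item If $\sigma>0$, then $\alpha:=\alpha_k$ on $I_k^1\cup I_k^3\cup I_k^4$, and on $I_k^6$ the function $\log\alpha$ passes from $\log\alpha_k$ to $\log\alpha_{k-1}$.
\item If $\sigma\le0$, then $\alpha$ rises from $0$ to $\alpha_k$ on $I_k^1$ and on $I_k^4$, and falls from $\alpha_k$ to $0$ on $I_k^3$ and on $I_k^6$.
\end{itemize}
In the second case $a$ and $\alpha$ vanish to infinite order wherever $Q$ jumps. Thus $a\,e^{\imath Qx}$ and all $\Lambda_j$ are smooth for $t>0$. Put $a_k:=\alpha_k^{1/(p-2)}$. Since $\omega_k=6(2B)^k$, Lemmas~\ref{la:LE} and~\ref{la:symbol} give
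\begin{equation}\label{eq:asize}
e^{-Ck^2}\le a_k\le e^{-k^2/C},\qquad|\partial_t^ia|\le e^{C_ik}a_k,\quad|\partial_t^i\alpha|\le e^{C_ik}\alpha_k\quad\text{on }I_k,
\end{equation}
and
\begin{equation}\label{eq:acrit}
a_k\le e^{Ck}Q_k^{-\gamma_*}\qquad\text{if }\sigma\le0 .
\end{equation}

We measure all quantities against the number of periods still to come,
\[
\Gamma(t):=\sum_{k\ge1}\omega_k\,|I_k^5\cap[t,\infty)|,\qquad\Gamma_k:=B+B^2+\dots+B^k .
\]
On $I_k$ we have $\Gamma=\Gamma_k$ before $I_k^5$ and $\Gamma=\Gamma_{k-1}$ after it. Also
\begin{equation}\label{eq:Gk}
\Gamma_{k-1}\le\eps\,\Gamma_k .
\end{equation}
We write $X\prec X'$ if for each $\eta>0$ there is $C_\eta$, independent of $t$ and $k$, with $X(t)\le C_\eta2^{\eta\Gamma(t)}X'(t)$. Since $\Gamma\ge B^{k-1}$ on $I_k$, any quantity bounded by $e^{Ck^3}$ on $I_k$ is $\prec1$. For the same reason $2^{-c\Gamma(t)}$ tends to zero faster than any power of $t$, for every $c>0$.

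\begin{lemma}\label{la:ode}
Assume $\Lambda_j\le e^{C_1k^2}$ on $[2^{-k},T_0]$, and let $y''+\Lambda_jy=0$. Then, with $C$ depending on $C_1$,
\[
[y](t)\le e^{Ck^3}\,2^{|\Gamma(t)-\Gamma(t')|}\,[y](t')\qquad\text{for }t,t'\in[2^{-k},T_0].
\]
\end{lemma}
\begin{proof}
Let $V:=1+\Lambda_j$ and $X^2:=V^{-1/2}(y')^2+V^{1/2}y^2$. Then
\[
|(X^2)'|\le\Big(\frac{|V'|}{2V}+1\Big)X^2 .
\]
On $I_i^5$ we have $|V'|/V\le|\alpha'|/\alpha$, so each period contributes at most $\log2$ to $\int|V'|/(4V)$. At most two periods are incomplete. On each of the at most $5k$ other subintervals $V$ is monotone, and the contribution is at most $Ck^2$. Finally, $X$ and $[y]$ are comparable up to a factor $e^{Ck^2}$.
\end{proof}

By Lemma~\ref{la:LE} and \eqref{eq:diff}, the hypothesis holds with a fixed $C_1$ for all $|j|\le3j_{k+1}$.

\subsection{Transfer between modes via a deformation of the loop}

\begin{proposition}\label{pr:approx}
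If $k_0$ is large, there are smooth real functions $g,W$ on $(0,T_0]\times\T$ with the following properties. The function $g$ vanishes for $t\notin\bigcup_kI_k^2$, $|g|\le\frac12$, and $W(t)$ has mean zero. For all $i,m\ge0$,
\begin{gather}
\|\partial_t^ig\|_{C^m}\prec2^{-3\eps\Gamma},\qquad\|\partial_t^iW\|_{C^m}\prec2^{-(1-5\eps)\Gamma},\label{eq:size}\\
\|\partial_t^2W+\cL W\|_{C^m}\prec2^{-(1+\eps)\Gamma}.\label{eq:res}
\end{gather}
Moreover,
\begin{equation}\label{eq:lower}
\|W(t)\|_{L^2}\ge2^{-(1-4\eps)\Gamma(t)}\qquad\text{along a sequence }t\downarrow0 .
\end{equation}
\end{proposition}
\begin{proof}
Put $A_k:=2^{-(1-5\eps)\Gamma_k}$.

\emph{The growing mode.} By \eqref{eq:pump} there is a solution $y_k$ of $y''+\Lambda_{j_k}y=0$ on $(0,T_0]$ that is a multiple of $Y(\omega_k(t-t_k))$ on $I_k^5$. We normalize it by $[y_k](t_k')=A_{k-1}$. Lemma~\ref{la:hill}(i) on $I_k^5$ and Lemma~\ref{la:ode} on the rest of $I_k$ give
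\begin{equation}\label{eq:yk}
[y_k]\prec A_{k-1}\,2^{-(1-\eps)(\Gamma-\Gamma_{k-1})}\le2^{-(1-5\eps)\Gamma}\qquad\text{on }I_k .
\end{equation}
With \eqref{eq:Gk}, the first of these inequalities also gives
\begin{equation}\label{eq:seed}
[y_k]\prec2^{-(1-2\eps)\Gamma_k}=2^{-3\eps\Gamma_k}A_k\qquad\text{on }I_k^2 .
\end{equation}
Since $\Gamma$ is constant on $[t_{k+1}',t_k]$, Lemma~\ref{la:ode} shows that
\begin{equation}\label{eq:old}
e^{-Ck^3}A_k\le[y_{k+1}]\le e^{Ck^3}A_k\qquad\text{on }[t_{k+1}',t_k].
\end{equation}
Here and below, upper bounds extend to higher time derivatives by the differential equations and \eqref{eq:asize}, at the cost of a factor $\prec1$.

\emph{The coupling.} On $I_k^2$ the coefficient $\Lambda_{j_{k+1}}$ is a constant $\Omega^2$. If $\bar t$ is the midpoint of $I_k^2$, then on this interval
\[
y_{k+1}(\bar t+\tau)=y_{k+1}(\bar t)\cos\Omega\tau+y_{k+1}'(\bar t)\,\Omega^{-1}\sin\Omega\tau .
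\]
Let $\rho_k:=2^{-k}/(24(1+\Omega))$ and $\rho_k\le|\tau|\le2\rho_k$. For one of the two signs of $\tau$ the two terms do not have opposite signs, and then $|y_{k+1}(\bar t+\tau)|\ge\frac12\rho_k[y_{k+1}](\bar t)$. Hence there is an interval $J_k\subset I_k^2$ of length $\rho_k\ge e^{-Ck^2}$ with
\begin{equation}\label{eq:Jk}
|y_{k+1}|\ge e^{-Ck^3}A_k\qquad\text{on }J_k .
\end{equation}
Let $\chi_k$ rise from $0$ to $1$ on $J_k$, and set $f_k:=\chi_k''y_k+2\chi_k'y_k'$. Let $M_k,c_k,c_k'$ be given by Lemma~\ref{la:transfer} for $j=j_k$ and $j'=j_{k+1}$, and put $j_k^*:=j_{k+1}+M_k\le3j_{k+1}$. We define
\[
g(t,x):=-\frac{2f_k(t)}{(p-2)\,\alpha_k\,c_k\,y_{k+1}(t)}\,\cos M_kx\qquad\text{for }t\in J_k,
\]
and $g:=0$ for the other $t\in I_k$. The bound on $g$ in \eqref{eq:size} follows from \eqref{eq:seed}--\eqref{eq:Jk}. In particular $|g|\le\frac12$ if $k_0$ is large.

The coupling also excites the frequency $j_k^*$. Its amplitude is the solution $z_k$ of
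\[
z_k''+\Lambda_{j_k^*}z_k=\frac{c_k'}{c_k}f_k
\]
that vanishes to the left of $J_k$. By \eqref{eq:seed}, Lemma~\ref{la:ode} and Duhamel's formula,
\begin{equation}\label{eq:zk}
[z_k]\prec2^{-3\eps\Gamma_k}A_k\qquad\text{on }[2^{-k},t_k].
\end{equation}

\emph{The high modes.} By \eqref{eq:gap} and \eqref{eq:pump}, Lemma~\ref{la:hill}(ii) applies on $I_k^5$ to $y_{k+1}$ and $z_k$, with $\nu_0\le\nu\le e^{Ck^2}$. Together with \eqref{eq:old}, \eqref{eq:zk} and Lemma~\ref{la:ode} this gives
\begin{equation}\label{eq:high}
[y_{k+1}]+[z_k]\prec A_k\,2^{\eps(\Gamma_k-\Gamma)}\le2^{-(1-5\eps)\Gamma}\qquad\text{on }I_k .
\end{equation}
On $I_k^6$ the middle term is at most $2^{-(1-6\eps)\Gamma_k}\le2^{-2\Gamma_{k-1}}=2^{-2\Gamma}$, by \eqref{eq:Gk}. So these modes can be cut off there. Let $\psi_k$ fall from $1$ to $0$ on $I_k^6$, and define
\[
W:=\psi_k\big(y_{k+1}\cos j_{k+1}x+z_k\cos j_k^*x\big)+\chi_k\,y_k\cos j_kx\qquad\text{on }I_k .
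\]
At the common endpoint of $I_k$ and $I_{k-1}$ both definitions agree with $y_k\cos j_kx$ to infinite order, so $W$ is smooth. The bound on $W$ in \eqref{eq:size} follows from \eqref{eq:yk} and \eqref{eq:high}, and \eqref{eq:lower} follows from \eqref{eq:Jk}.

\emph{The residual.} On $I_k\setminus(J_k\cup I_k^6)$ we have $\cL=\cL_0$ and $\partial_t^2W+\cL W=0$. On $I_k^6$ only terms with a derivative of $\psi_k$ remain, and they are $\prec2^{-2\Gamma}$. On $J_k$ we expand
\[
q^{\frac{p-2}2}=1+E_1+E_2,\qquad E_1:=\tfrac{p-2}2\big(g(x)+g(x+h)\big),\qquad\|E_2\|_{C^m}\prec2^{-6\eps\Gamma_k},
\]
so that $\cL=\cL_0+\alpha_kL_{E_1}+\alpha_kL_{E_2}$. By the choice of $g$ and $z_k$,
\[
\partial_t^2W+\cL_0W=f_k\cos j_kx+\frac{c_k'}{c_k}f_k\cos j_k^*x=-\alpha_kL_{E_1}\big(y_{k+1}\cos j_{k+1}x\big).
\]
Therefore
\[
\partial_t^2W+\cL W=\alpha_kL_{E_1}\big(z_k\cos j_k^*x+\chi_ky_k\cos j_kx\big)+\alpha_kL_{E_2}W .
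\]
By Lemma~\ref{la:LE}, \eqref{eq:size}, \eqref{eq:seed} and \eqref{eq:zk}, both terms are $\prec2^{-6\eps\Gamma_k}A_k=2^{-(1+\eps)\Gamma}$ in every $C^m$.
\end{proof}

From now on $v$ is the function \eqref{eq:v} with these $a$, $Q$ and $g$. We look for a solution $w=W+r$ of \eqref{eq:w} with $r$ of size $2^{-\Gamma}$. By \eqref{eq:lower}, such a correction cannot cancel $W$.

\section{Smooth solutions, \texorpdfstring{$\sigma>0$}{sigma>0}: energy estimates}\label{s:smooth}

\begin{proposition}\label{pr:smooth}
Let $\sigma>0$. For some $T\in(0,T_0]$ there is a smooth solution $w=W+r$ of \eqref{eq:w} on $(0,T]\times\T$ with $\|\partial_t^ir\|_{C^m}\prec2^{-\Gamma}$ for all $i,m\geq0$.
\end{proposition}
\begin{proof}
\emph{The equation for $r$.} Now $Q\equiv1$ and $a>0$, and all powers of $a$ and their derivatives are $\prec1$. We have
\begin{equation}\label{eq:FLE}
\cF(w)=\alpha L_Ew,\qquad E=\big(q+a^{-2}(D_hw)^2\big)^{\frac{p-2}2}.
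\end{equation}
By Lemma~\ref{la:LE} and \eqref{eq:size}, $\|\cN(W)\|_{C^m}\prec2^{-3(1-5\eps)\Gamma}$. Hence $\cR:=\partial_t^2W+\cF(W)$ satisfies
\begin{equation}\label{eq:R}
\|\cR\|_{C^m}\prec2^{-(1+\eps)\Gamma}.
\end{equation}
Set $F(q,\zeta):=\big((q+\zeta^2)^{\frac{p-2}2}-1\big)\zeta$ and
\[
G(t,x,h,\zeta):=a\,F\big(q,a^{-1}(D_hW+\zeta)\big)-a\,F\big(q,a^{-1}D_hW\big).
\]
Then \eqref{eq:w} becomes
\begin{equation}\label{eq:r}
\partial_t^2r+\alpha L_1r+\alpha\cG(r)=-\cR,\qquad\cG(r):=\int_{-\pi}^\pi G(t,x,h,D_hr)\,\ell(h)\mu(h)\,dh .
\end{equation}
Both $\cG(r)$ and $\cR$ have mean zero. The function $G$ vanishes at $\zeta=0$, and since $q\geq\frac14$, all its derivatives are $\prec1$ for $|\zeta|\le1$. As $\partial_\zeta F(1,0)=0$, \eqref{eq:size} gives the better bound
\begin{equation}\label{eq:Gz}
|\partial_{t,x,h}^{\,i}\partial_\zeta G|\prec2^{-3\eps\Gamma}+|\zeta|\qquad\text{for }|\zeta|\le1,\ i\geq0 .
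\end{equation}

\emph{Differentiating in $x$.} Let $r$ be smooth with $|D_hr|\le1$, and put $E_r:=\partial_\zeta G(t,x,h,D_hr)$. This coefficient is symmetric, because $q$, $D_hW$ and $D_hr$ are. Let $m\ge6$ and $m':=\lfloor m/2\rfloor+2$. We claim that $\cS_m:=\partial_x^m\cG(r)-L_{E_r}\partial_x^mr$ satisfies
\begin{equation}\label{eq:comm}
\|\cS_m\|_{L^2}\prec\big(2^{-3\eps\Gamma}+\|r\|_{C^{m'}}\big)\big(1+\|r\|_{C^{m'}}\big)^m\,\|r\|_{H^{m+\sigma/2}} .
\end{equation}
By the chain rule, $\partial_x^m[G(t,x,h,D_hr)]$ is a linear combination of terms
\[
(\partial_x^i\partial_\zeta^lG)(t,x,h,D_hr)\ D_h\partial_x^{m_1}r\cdots D_h\partial_x^{m_l}r,
\]
where $m_1\ge\dots\ge m_l\ge1$ and $i+m_1+\dots+m_l=m$. The term with $m_1=m$ produces $L_{E_r}\partial_x^mr$. Any other term with $l\ge1$ produces $L_E\partial_x^{m_1}r$, where $m_1\le m-1$ and $E$ is the product of the remaining factors. Note that $m_2\le m/2$. The term with $l=0$ produces $L_Er$ with $E=\int_0^1(\partial_x^m\partial_\zeta G)(t,x,h,\tau D_hr)\,d\tau$. In all cases
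\[
\|E\|_{C^1}\prec\big(2^{-3\eps\Gamma}+\|r\|_{C^{m'}}\big)\big(1+\|r\|_{C^{m'}}\big)^m .
\]
For $l\le1$ this follows from \eqref{eq:Gz}, and for $l\ge2$ from the factor $D_h\partial_x^{m_2}r$. Lemma~\ref{la:LE} now gives \eqref{eq:comm}.

\emph{Galerkin approximation.} Let $\Pi_K$ be the projection onto the frequencies $1\le|j|\le K$. Let $r=\Pi_Kr$ solve the ordinary differential equation obtained by applying $\Pi_K$ to \eqref{eq:r}, with zero data at $t=1/K$. Consider the maximal subinterval of $[1/K,T]$, starting at $1/K$, on which
\begin{equation}\label{eq:boot}
\|r\|_{H^6}+\|\partial_tr\|_{H^6}\le2^{-\Gamma/2}.
\end{equation}
All constants below are independent of $K$. If $T$ is small, then on this interval $|D_hr|\le1$ and, by \eqref{eq:Gz}, $|E_r|+|\partial_tE_r|\le\frac12$. With $z:=\partial_x^mr$ define
\[
X_m^2:=\alpha^{-1/2}\|\partial_tz\|_{L^2}^2+\alpha^{1/2}\langle L_{1+E_r}z,z\rangle .
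\]
By \eqref{eq:form} and $\lambda_1(j)\approx|j|^\sigma$,
\begin{equation}\label{eq:coercive}
\|r\|_{H^{m+\sigma/2}}+\|\partial_tr\|_{H^m}\prec X_m .
\end{equation}
We test the equation for $z$ with $\partial_tz=\Pi_K\partial_tz$. Since $|\partial_tE_r|\le1+E_r$, \eqref{eq:form} yields
\[
(X_m^2)'\le\Big(\frac{|\alpha'|}{2\alpha}+1\Big)X_m^2+2\alpha^{-1/4}\|\alpha\cS_m+\partial_x^m\cR\|_{L^2}\,X_m .
\]
Suppose that
\begin{equation}\label{eq:low}
\|r\|_{C^{m'}}\lesssim2^{-\Gamma/2}.
\end{equation}
Then $\alpha^{3/4}\|\cS_m\|_{L^2}\lesssim X_m$ by \eqref{eq:comm} and \eqref{eq:coercive}. As in Lemma~\ref{la:ode}, for $t'\in I_k$ and $t\ge t'$,
\[
\exp\int_{t'}^t\frac{|\alpha'|}{4\alpha}\le e^{Ck^3}\,2^{\Gamma(t')-\Gamma(t)} .
\]
Gronwall's lemma and \eqref{eq:R} therefore give
\begin{equation}\label{eq:Xm}
X_m(t)\lesssim\int_0^t2^{\Gamma(t')-\Gamma(t)}\,2^{-(1+\eps/2)\Gamma(t')}\,dt'\le2^{-\Gamma(t)} .
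\end{equation}

For $m=6$, \eqref{eq:low} follows from \eqref{eq:boot}. Then \eqref{eq:coercive} and \eqref{eq:Xm} show that \eqref{eq:boot} holds with strict inequality if $T$ is small. We fix such a $T$, so that $r$ exists and satisfies \eqref{eq:boot} on all of $[1/K,T]$. For $m\ge7$ we have $H^{m-1}\subset C^{m'}$, so \eqref{eq:low} follows from \eqref{eq:Xm} for $m-1$. By induction,
\[
\|r\|_{H^m}+\|\partial_tr\|_{H^m}\prec2^{-\Gamma}\qquad\text{on }[1/K,T],\text{ for every }m .
\]

Finally, $\cG(r)=L_Er$ with $E=\int_0^1\partial_\zeta G(t,x,h,\tau D_hr)\,d\tau$. Differentiating the equation in time and using Lemma~\ref{la:LE}, we obtain $\|\partial_t^ir\|_{H^m}\prec2^{-\Gamma}$ for all $i$ and $m$ by induction on $i$. By the Arzel\`a--Ascoli theorem, a subsequence converges as $K\to\infty$ in $C^\infty_{\rm loc}((0,T]\times\T)$. The limit solves \eqref{eq:r} and obeys the same bounds.
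\end{proof}

\section{H\"older solutions, \texorpdfstring{$\sigma\le0$}{sigma<=0}: a fixed point argument}\label{s:holder}
For $\sigma\le0$ the map $v(t)$ is not always an embedding, and $\cF$ need not be smooth. On the other hand $\cF$ now loses only a logarithm of regularity. We absorb this loss in a H\"older exponent that decreases with time, as in the losing estimates for transport equations in \cite[Chapter~3]{BCD}.

\begin{proposition}\label{pr:holder}
Let $\sigma\le0$. For some $T\in(0,T_0]$ there is a solution $w=W+r$ of \eqref{eq:w} in $C^2([0,T];C(\T))$, with zero data, such that $\|r(t)\|_{C^1}\le2^{-\Gamma(t)}$.
\end{proposition}

In this section $\beta\in[\theta/8,\theta/4]$, and constants are independent of $\beta$. We set
\[
\|f\|_{\beta,\log}:=\|f\|_\infty+\sup_{0<|\xi|\le1}\frac{\|d_\xi f\|_\infty}{|\xi|^\beta\log(2/|\xi|)} .
\]

\begin{lemma}\label{la:nonlinear}
If $\|w\|_{C^{1,\beta}}\le1$, then
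\[
\|\partial_x\cN(w)\|_{\beta,\log}\prec\|w\|_{C^{1,\beta}}^{1+\theta/2},\qquad\|\partial_x(\cL-\cL_0)w\|_{\beta,\log}\prec2^{-3\eps\Gamma}\|w\|_{C^{1,\beta}} .
\]
\end{lemma}
\begin{proof}
Put $\varrho(h):=\min\{|h|,1\}$ and $\tilde\mu:=\varrho^{p-2}\kappa$. Since $\sigma\le0$, we have $\tilde\mu\lesssim|h|^{-1}$ for $|h|\le1$, and $\tilde\mu$ is integrable on $|h|\ge1$. We first observe that if
\begin{equation}\label{eq:Econd}
|E(x,h)|\le K,\qquad|E(x+\xi,h)-E(x,h)|\le K\big(|\xi|/\varrho(h)\big)^{\theta/2},
\end{equation}
then
\begin{equation}\label{eq:logloss}
\Big\|\int_\R E\,d_hf\,\tilde\mu\,dh\Big\|_{\beta,\log}\lesssim K\|f\|_{C^{0,\beta}} .
\end{equation}
Indeed, let $K=\|f\|_{C^{0,\beta}}=1$. The supremum is $\lesssim\int\varrho^\beta\tilde\mu\lesssim1$. The increment with step $|\xi|\le1$ is at most a constant times
\[
\int_{|h|\le|\xi|}|h|^\beta\tilde\mu+|\xi|^\beta\int_{|h|>|\xi|}\tilde\mu+|\xi|^{\theta/2}\int_{|h|>|\xi|}\varrho^{\beta-\theta/2}\tilde\mu\ \lesssim\ |\xi|^\beta\log(2/|\xi|).
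\]

Now set $R_0:=a|\ell(Qh)|/\varrho\prec1$, $R:=R_0\sqrt q$ and $\zeta:=d_hw/\varrho$. We have
\[
(\cL-\cL_0)w=\int_\R R_0^{p-2}\big(q^{\frac{p-2}2}-1\big)\,d_hw\ \tilde\mu\,dh,
\]
and the second claim follows from \eqref{eq:size} and \eqref{eq:logloss}. For the first claim let
\[
\Phi_0:=(R^2+\zeta^2)^{\frac{p-2}2}-R^{p-2},\qquad\Phi_1:=\zeta\,\partial_\zeta\Phi_0=(p-2)(R^2+\zeta^2)^{\frac{p-4}2}\zeta^2 .
\]
Then $\cN(w)=\int\Phi_0\,d_hw\,\tilde\mu\,dh$. By homogeneity $R\,\partial_R\Phi_0=(p-2)\Phi_0-\Phi_1$, and so
\[
\partial_x\cN(w)=\int_\R(\Phi_0+\Phi_1)\,d_h\partial_xw\ \tilde\mu\,dh+\int_\R\big((p-2)\Phi_0-\Phi_1\big)\frac{\partial_xq}{2q}\,d_hw\ \tilde\mu\,dh .
\]
On $\{R+|\zeta|\le H\}$ the functions $\Phi_0,\Phi_1$ are $\theta$-H\"older continuous in $(R,\zeta)$ with constant $CH^{p-2-\theta}$, and they vanish at $\zeta=0$. Moreover $|\zeta|\le2\|w\|_{C^1}$, $|\partial_x\zeta|\le2/\varrho$ and $|\partial_xR|\prec1$. Thus $|\Phi_i|\prec\|w\|_{C^1}^\theta$, and the increments of $\Phi_i$ in $x$ are $\prec(|\xi|/\varrho)^\theta$. Taking the geometric mean of these two bounds, we get \eqref{eq:Econd} for $\Phi_i$ with $K\prec\|w\|_{C^1}^{\theta/2}$. The factor $\partial_xq/(2q)$ is uniformly bounded and Lipschitz in $x$, so \eqref{eq:logloss} applies to both integrals.
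\end{proof}

Let $U_j(\cdot,t')$ be the solution of $y''+\Lambda_jy=0$ with $y(t')=0$ and $y'(t')=1$, and let $U(t,t')$ be the Fourier multiplier with symbol $U_j(t,t')$.

\begin{lemma}\label{la:propagator}
Let $t'\in I_k$, $t'\le t\le T_0$ and $m\ge0$. If $f$ has frequencies only in $2^{m-1}\le|j|\le2^{m+1}$, then
\[
\|U(t,t')f\|_\infty\le e^{Ck^3}\,\Theta(t,t')\,\|f\|_\infty,\qquad\Theta(t,t'):=2^{\Gamma(t')-\Gamma(t)}\,2^{m(t-t')/2}.
\]
\end{lemma}
\begin{proof}
Let $|j|\le2^{m+3}$. By \eqref{eq:diff} there is $H=e^{Ck^2}$ such that on $[2^{-k},T_0]$
\[
|\Lambda_{j+1}-\Lambda_j|\le\frac H{1+|j|},\qquad\Lambda_j,\ \Lambda_{j+1}\le H(m+1).
\]
If $m\le100H$, Lemma~\ref{la:ode} applies. If $m>100H$, then $\Lambda_j,\Lambda_{j+1}\le(m/5)^2$, and comparison with $y''=(m/5)^2y$ bounds $|U_j(t,t')|$ and $|U_{j+1}(t,t')|$ by $e^{m(t-t')/5}$. In both cases $|U_j|+|U_{j+1}|\le e^{Ck^3}\Theta$ for all ordered pairs of times in $[2^{-k},T_0]$. Since
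\[
(U_{j+1}-U_j)(t,t')=-\int_{t'}^tU_{j+1}(t,\tau)\,(\Lambda_{j+1}-\Lambda_j)(\tau)\,U_j(\tau,t')\,d\tau
\]
and $\Theta(t,\tau)\Theta(\tau,t')=\Theta(t,t')$, we also have $(1+|j|)|U_{j+1}-U_j|\le e^{Ck^3}\Theta$.

Let $\phi$ be a smooth even function, equal to $1$ on $[\frac12,2]$ and supported in $\frac14\le|\cdot|\le4$, and put $c_j:=\phi(2^{-m}j)U_j(t,t')$. On each of the sets $|x|\le2^{-m}$ and $2^{-m}\le|x|\le\pi$ we use the Cauchy--Schwarz inequality and Parseval's identity. This gives
\[
\Big\|\sum_jc_je^{\imath jx}\Big\|_{L^1}\lesssim2^{-m/2}\|c_j\|_{\ell^2}+2^{m/2}\|c_{j+1}-c_j\|_{\ell^2}\le e^{Ck^3}\Theta ,
\]
and Young's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:holder}]
Let $\Delta_m$, $m\ge0$, be smooth Littlewood--Paley projections onto the frequencies $2^{m-1}\le|j|\le2^{m+1}$, which sum to the identity on functions of mean zero. For such functions we have the standard estimates
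\[
\|f\|_{C^{1,\beta}}\approx\sup_m2^{m\beta}\|\Delta_m\partial_xf\|_\infty,\qquad\|\Delta_mf\|_\infty\lesssim(m+1)2^{-m\beta}\|f\|_{\beta,\log}.
\]
Let $T\le\theta/8$ and $\beta(t):=\theta/4-t$. Denote by $\mathcal X$ the set of $r\in C([0,T]\times\T)$ such that $r(t)$ has mean zero and $\|r(t)\|_{C^{1,\beta(t)}}\le2^{-\Gamma(t)}$ for $t\in(0,T]$. It is convex and closed under uniform convergence. For $w=W+r$, equation \eqref{eq:w} reads
\[
\partial_t^2r+\cL_0r=-S(r),\qquad S(r):=(\partial_t^2W+\cL W)+(\cL-\cL_0)r+\cN(W+r).
\]
For $r\in\mathcal X$ the function $S(r)$ has mean zero, and it is continuous for $t>0$ by dominated convergence. Note that $(1+\theta/2)(1-5\eps)=(1+12\eps)(1-5\eps)\ge1+\eps$. So, for small $T$, Proposition~\ref{pr:approx} and Lemma~\ref{la:nonlinear} give
\begin{equation}\label{eq:S}
\|\partial_xS(r)(t)\|_{\beta(t),\log}\prec2^{-(1+\eps)\Gamma(t)},
\end{equation}
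with constants independent of $r$ and $T$.

Define $\tilde r(t):=-\int_0^tU(t,t')S(r)(t')\,dt'$, one Fourier coefficient at a time. We use Lemma~\ref{la:propagator}, \eqref{eq:S} and $\beta(t')=\beta(t)+t-t'$ to obtain
\[
\begin{split}
2^{m\beta(t)}\|\Delta_m\partial_x\tilde r(t)\|_\infty
&\lesssim2^{-\Gamma(t)}\int_0^t2^{-\eps\Gamma(t')/2}\,(m+1)\,2^{-m(t-t')/2}\,dt'\\
&\lesssim2^{-\eps\Gamma(T)/2}\,2^{-\Gamma(t)} .
\end{split}
\]
Hence $\|\tilde r(t)\|_{C^{1,\beta(t)}}\le2^{-\Gamma(t)}$ if $T$ is small.

Each Fourier coefficient of $\tilde r$ satisfies the equation $\partial_t^2\tilde r=-\cL_0\tilde r-S(r)$ for $t>0$. Since $\|\cL_0f\|_\infty\prec\|f\|_{C^1}$, both $\tilde r$ and the right-hand side tend to zero uniformly in $x$, faster than any power of $t$. Therefore
\begin{equation}\label{eq:integrated}
\tilde r(t)=-\int_0^t(t-t')\big(\cL_0\tilde r+S(r)\big)(t')\,dt' .
\end{equation}
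In particular the functions $\tilde r$ are uniformly Lipschitz in $(t,x)$. So $r\mapsto\tilde r$ maps $\mathcal X$ into a compact subset of $\mathcal X$.

If $r_i\to r$ uniformly in $\mathcal X$, then $S(r_i)\to S(r)$ pointwise by dominated convergence. By \eqref{eq:S} each Fourier coefficient of $\tilde r_i(t)$ converges to that of $\tilde r(t)$, and compactness gives $\tilde r_i\to\tilde r$ uniformly. Schauder's theorem now provides a fixed point $r$. By \eqref{eq:integrated} and \eqref{eq:size}, $w=W+r$ belongs to $C^2([0,T];C(\T))$, has zero data, and solves \eqref{eq:w}.
\end{proof}

\section{Proofs of the main results}\label{s:proofs}

\begin{proof}[Proof of Theorem~\ref{th:smooth}]
Let $w$ be given by Proposition~\ref{pr:smooth}, and define $u^\pm$ as in Section~\ref{s:circle}. By \eqref{eq:w}, the force $b:=\partial_t^2u^\pm+\cA u^\pm$ does not depend on the sign. Its first two components form the complex function $\partial_t^2v+\alpha L_Ev$, with $E$ as in \eqref{eq:FLE}, and the others vanish.

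By \eqref{eq:size} and Proposition~\ref{pr:smooth}, all derivatives of $E$ are bounded, and all derivatives of $w$ tend to zero uniformly as $t\downarrow0$. By \eqref{eq:asize} the latter is also true for $v$ and $\alpha$, and hence for $b$ by Lemma~\ref{la:LE}. So $u^\pm$ and $b$ extend smoothly by zero to $t\le0$. Finally, $\|r\|_{L^2}\prec2^{-\Gamma}$ and \eqref{eq:lower} show that $w(t)\ne0$ along a sequence $t\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:holder}]
In both parts we use the inequality
\begin{equation}\label{eq:J}
\big||z|^{p-2}z-|z'|^{p-2}z'\big|\lesssim(|z|+|z'|)^{p-2}|z-z'|,\qquad z,z'\in\R^N .
\end{equation}

(a) Let $u,\tilde u$ be two such solutions, and put $Z(t):=\|u(t)-\tilde u(t)\|_\infty$. Since $\gamma_*(p-1)>sp$, the integrals $\cA u$ and $\cA\tilde u$ converge absolutely. By \eqref{eq:J} and $\gamma_*(p-2)=sp$,
\[
\|\cA u-\cA\tilde u\|_\infty\lesssim\int_{\R^n}\min\{|h|,1\}^{sp}\min\{Z,|h|^{\gamma_*}\}\,\frac{dh}{|h|^{n+sp}}\lesssim Z\log(2+1/Z),
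\]
with constants depending on the H\"older norms of $u$ and $\tilde u$. The force cancels in the equation for $u-\tilde u$. Integrating this equation twice in time, we find that $Z$ is continuous and
\[
Z(t)\le C\int_0^tZ\log(2+1/Z)\,dt' .
\]
As $\int_0^1\frac{dZ}{Z\log(2+1/Z)}=\infty$, Osgood's lemma gives $Z\equiv0$.

(b) Define $u^\pm$ and $b$ as in the previous proof, now with $w$ from Proposition~\ref{pr:holder}. Again $w(t)\ne0$ along a sequence $t\downarrow0$. It remains to check the regularity. Let $0<\gamma<\gamma_*$ and $t\in I_k$. By \eqref{eq:asize}, \eqref{eq:acrit} and \eqref{eq:size},
\[
\|\partial_t^iv(t)\|_{C^{0,\gamma}}\le e^{C_ik}Q_k^{\gamma-\gamma_*},
\]
which tends to zero because $Q_k\ge2^{k^2}$. So $v\in C^\infty([0,T];C^{0,\gamma})$, with zero data.

Since $\|w(t)\|_{C^1}\lesssim a_k$, we have $\|d_hu^\pm\|_\infty\lesssim a_k\min\{Q_k|h|,1\}$, and consequently
\[
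\|d_\xi d_hu^\pm\|_\infty\lesssim a_k\,(Q_k|\xi|)^\gamma\min\{Q_k|h|,1\}^{1-\gamma}.
\]
Using \eqref{eq:J}, $p-1-\gamma>p-2\ge sp$ and \eqref{eq:acrit}, we obtain
\[
\|\cA u^\pm(t)\|_{C^{0,\gamma}}\lesssim a_k^{p-1}Q_k^\gamma\int_\R\frac{\min\{Q_k|h|,1\}^{p-1-\gamma}}{|h|^{1+sp}}\,dh\lesssim a_k^{p-1}Q_k^{\gamma+sp}\le e^{Ck}Q_k^{\gamma-\gamma_*} .
\]
This also tends to zero. For $t>0$ the function $\cA u^\pm$ is continuous in $(t,x)$ by dominated convergence. As $\gamma<\gamma_*$ was arbitrary, interpolation gives $\cA u^\pm\in C([0,T];C^{0,\gamma})$. The first two components of $b$ are those of $\partial_t^2v+\cA u^+$, and $\partial_t^2w$ is the third component of $-\cA u^+$. Hence $b\in C([0,T];C^{0,\gamma})$ and $u^\pm\in C^2([0,T];C^{0,\gamma})$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:energy}]
Let $u$ be one of the solutions $u^\pm$ from Theorem~\ref{th:smooth} or Theorem~\ref{th:holder}(b). It is a weak solution, since $C^{0,\gamma}\subset W^{s,p}$ for $\gamma>s$. The functional $\mathcal V$ is convex with derivative $\cA$, so
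\[
\langle\cA u(t),u(t')-u(t)\rangle\le\mathcal V(u(t'))-\mathcal V(u(t))\le\langle\cA u(t'),u(t')-u(t)\rangle .
\]
Both $\cA u$ and $\partial_tu$ are continuous. Hence $\frac d{dt}\mathcal V(u)=\langle\cA u,\partial_tu\rangle$, and the identity follows from \eqref{eq:pde}.
\end{proof}

\section{The \texorpdfstring{$p$}{p}-Laplace wave system: Proof of Corollary~\ref{co:local}}\label{s:local}
We use the same ansatz with $Q\equiv1$, and we redefine
\[
\sigma:=2,\qquad D_hf:=\partial_xf,\qquad q:=(1+g)^2+(\partial_xg)^2,\qquad L_Ef:=-\partial_x(E\,\partial_xf).
\]
Coefficients now depend on $x$ but not on $h$, and $\phi(x)+\phi(x+h)$ is read as $2\phi(x)$. Since $|\partial_xv|^2=a^2q$, the equation for $w$ is $\partial_t^2w+\cF(w)=0$ with $\cF$ given by \eqref{eq:FLE}.

The facts needed from Section~\ref{s:circle} remain true. We have $\lambda_1(j)=j^2$, so Lemma~\ref{la:LE} and \eqref{eq:gap} are immediate. Formula \eqref{eq:form} becomes $\langle L_Ef_1,f_2\rangle=\int_\T E\,\partial_xf_1\,\partial_xf_2$. The identity \eqref{eq:product} holds by the product rule, and it gives Lemma~\ref{la:transfer} with $M=j'-j$ and $c=jj'$.

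In \eqref{eq:r} we now have $\cG(r)=-\partial_x[G(t,x,\partial_xr)]$. The chain rule expands $\partial_x^m\cG(r)$ into the same terms $L_E\partial_x^{m_1}r$ as before. Section~\ref{s:approx}, Section~\ref{s:smooth} and the proof of Theorem~\ref{th:smooth} use no other property of the operator, so they apply without change.\qed

\appendix
\section{A remark on Hill's equation}\label{s:hill}
\begin{proof}[Proof of Lemma~\ref{la:hill}]
Let $\omega:=3\pi/4$, and let $P_0$ be the $1$-periodic function equal to $\omega^2$ on $(-\frac13,\frac13)$ and to $4\omega^2$ on $(\frac13,\frac23)$. Each of these intervals is a quarter period of the corresponding harmonic oscillator. Thus the monodromy matrix of $y''+P_0y=0$ is conjugate to
\[
\begin{pmatrix}0&\frac1{2\omega}\\-2\omega&0\end{pmatrix}
\begin{pmatrix}0&\frac1\omega\\-\omega&0\end{pmatrix}
=\begin{pmatrix}-\frac12&0\\0&-2\end{pmatrix}.
\]
Let $P$ be the convolution of $P_0$ with a nonnegative mollifier of small support. It is constant near $0$ and passes monotonically between the two values, so $\int_0^1|P'|/P=2\log4$. The monodromy matrix depends continuously on the coefficient in $L^1(0,1)$. Hence it has a real eigenvalue as close to $-2$ as we wish, which gives (i).

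For (ii), set $y=P^{-1/4}z$ and use $\int_0^\tau\sqrt P$ as the new variable. The equation becomes $\ddot z+(\nu^2+V)z=0$, where $V$ is bounded and independent of $\nu$. The logarithmic derivative of $\nu^2z^2+\dot z^2$ is at most $\|V\|_\infty/\nu$. This gives (ii) for $\nu_0$ large.
\end{proof}

\end{document}
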